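# A converse to the Hirst–Mummert uniformization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst and Mummert proved that if a suitable $\forall\exists$ sentence is provable in intuitionistic finite-type arithmetic with choice, then its sequential form is provable in $\mathsf{RCA}_0$. We strengthen this implication and turn it into an equivalence. For a class of problems containing all sentences $\forall x\exists y\,B$ with $B\in\Pi^0_2$, the sequential form is provable in $\mathsf{RCA}_0$ if and only if $\mathsf{RCA}_0$ proves that there is a continuous realizer. This holds if and only if the double negation of the sentence is provable intuitionistically from Markov's principle. There are corresponding results for $\mathsf{RCA}$ and $\mathsf{WKL}_0$. The equivalence fails for $\Sigma^0_2$ matrices, and the double negation cannot be removed.

## 1. Introduction

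### 1.1 Notation

We treat restricted and full induction together. The triple $(\mathsf S,\mathsf E,\mathsf H)$ denotes either
$$(\mathsf{RCA}_0,\ \mathsf{EL}_0,\ \widehat{\mathsf{E\text{-}HA}}{}^\omega{\upharpoonright})\qquad\text{or}\qquad(\mathsf{RCA},\ \mathsf{EL},\ \mathsf{E\text{-}HA}^\omega).$$
Here $\mathsf E$ is intuitionistic elementary analysis [D], and $\mathsf S$ is $\mathsf E$ with classical logic. The system $\mathsf H$ is extensional intuitionistic arithmetic in all finite types, and $\mathsf{WH}$ is its weakly extensional version. The schemes $\mathsf{AC}$, $\mathsf{IP}^\omega_{\rm ef}$, $\mathsf{IP}^\omega_\forall$, $\mathsf M^\omega$ and $\mathsf{QF\text{-}AC}$ are as in [HM]. We write $\mathsf{MP}$ for Markov's principle for number quantifiers. Put
$$\mathsf S^\omega=\mathsf H+\mathsf{LEM}+\mathsf{QF\text{-}AC}^{1,0},\qquad \mathsf S^*=\mathsf H+\mathsf{LEM}+\mathsf{QF\text{-}AC}\text{ in all types}.$$

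A formula is *$\exists$-free* if it contains neither $\exists$ nor $\vee$. The class $\Gamma_1$ contains the atomic formulas and is closed under $\wedge,\vee,\forall,\exists$. It also contains $\exists\vec z\,\psi\to\chi$ whenever $\psi$ is $\exists$-free and $\chi\in\Gamma_1$. Requiring $\psi$ to be purely universal gives the smaller class $\Gamma_2$.

We write $X_n(j)=X(\langle n,j\rangle)$ and $\bar ym=\langle y(0),\dots,y(m-1)\rangle$. The expression $\alpha|x$ is the value at $x$ of the partial continuous map coded by $\alpha$.

A *problem* is a sentence
$$P:\quad \forall x\,(A(x)\to\exists y\,B(x,y)),$$
where $x,y$ are function variables and $A,B$ are $\exists$-free second-order formulas. Classically, $\exists$-freeness is no restriction. An *instance* is an $x$ with $A(x)$. The problem is *total* if the premise $A$ is absent. Define
$$\begin{aligned}
\mathrm{Seq}(P)&:\quad \forall X\,(\forall n\,A(X_n)\to\exists Y\,\forall n\,B(X_n,Y_n)),\\
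\mathrm{Cont}(P)&:\quad \exists\alpha\,\forall x\,(A(x)\to \alpha|x{\downarrow}\wedge B(x,\alpha|x)),\\
\mathrm{Uni}(P)&:\quad \exists F^{1\to1}\,\forall x\,B(x,Fx)\qquad(P\text{ total}).
\end{aligned}$$
By $\mathsf{QF\text{-}AC}^{0,0}$, the system $\mathsf{RCA}_0$ proves $\mathrm{Cont}(P)\to\mathrm{Seq}(P)$.

### 1.2 Previous results

Hirst and Mummert [HM, Theorems 3.6, 3.10, 5.6, 5.7] showed that $\mathsf S$ proves the sequential form of a second-order sentence $\forall x\exists y\,\varphi$ in each of two cases:

- $\varphi\in\Gamma_1$, and the sentence is provable in $\mathsf H+\mathsf{AC}+\mathsf{IP}^\omega_{\rm ef}$;
- $\varphi\in\Gamma_2$, and the sentence is provable in $\mathsf{WH}+\mathsf{AC}+\mathsf{IP}^\omega_\forall+\mathsf M^\omega$.

Dorais [D] proved an analogue for $\mathsf E+\mathsf{GC}+\mathsf{CN}$. Here $\mathsf{GC}$ is Troelstra's generalized continuity principle, and $\mathsf{CN}$ is the set of almost negative theorems of $\mathsf S$, which includes $\mathsf{MP}$. He also proved a version with weak König's lemma, whose conclusion holds in $\mathsf{WKL}_0+\mathsf B\Pi^0_1$. Fujiwara and Kohlenbach [FK] obtained unprovability in strong semi-intuitionistic systems from the strength of uniform versions.

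The known converses start from a given algorithm. Fujiwara [F] showed, for a syntactic class of problems, that intuitionistic provability is equivalent to *uniform* provability in $\mathsf{RCA}$. Kuyper [Ku], Hirst and Mummert [HM2], and Uftring [U] studied such characterizations for formalized Weihrauch reductions; [U] also gives counterexamples to statements in [Ku].

To my knowledge, no converse starting from provability of the *sequential form* was known. This hypothesis is strictly weaker than uniform provability. By Theorem D(a) below, it does not even imply that an algorithm exists.

### 1.3 New results

Let $\Sigma\text{-}\mathsf{DNS}$ be the scheme $\forall x^1\neg\neg\exists n^0\theta\to\neg\neg\forall x\exists n\,\theta$, for quantifier-free $\theta$ with parameters. Put
$$\mathsf I=\mathsf H+\mathsf{AC}+\mathsf{IP}^\omega_{\rm ef}+\Sigma\text{-}\mathsf{DNS},\qquad \mathsf J=\mathsf H+\mathsf{AC}+\mathsf{IP}^\omega_\forall+\mathsf M^\omega .$$
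These extend the two systems of [HM]. Note that $\mathsf J$ has full extensionality.

**Definition.** A problem is *tame* (over $\mathsf S$) if the following conditions hold.

- **(T1)** $A$ is arithmetical, and $\mathsf S$ proves that if there is an instance, then there is a sequence $Z$ of instances such that $\forall x\forall m\,(A(x)\to\exists n\ \overline{Z_n}m=\bar xm)$.
- **(T2)** $\mathsf S$ proves $B(x,y)\leftrightarrow \forall m\,C(x,\bar ym)\wedge D(x,y)$, for some arithmetical $C$ and some $D\in\Pi^0_2$.

Condition (T1) is automatic for total problems, which are the form considered in [HM]. Condition (T2) covers all $\Pi^0_2$ matrices. It also covers every implication from an arithmetical condition on $x$ to a $\Pi^0_1$ condition on $(x,y)$.

**Theorem A (exact uniformization).** *For a tame problem $P$, the following are equivalent.*

1. $\mathsf S\vdash\mathrm{Seq}(P)$.
2. $\mathsf S\vdash\mathrm{Cont}(P)$.
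3. $\mathsf E+\mathsf{MP}\vdash\neg\neg P$.
4. $\mathsf E+\mathsf{GC}+\mathsf{CN}\vdash\neg\neg P$.

*If $P$ is total, they are also equivalent to each of the following.*

5. $\mathsf S^\omega\vdash\mathrm{Uni}(P)$.
6. $\mathsf I\vdash\neg\neg P$.
7. $\mathsf J\vdash\neg\neg P$.

An intuitionistic theory proves $\neg\neg P$ exactly when it proves $P$ from excluded middle for *sentences*. So Theorem A says that the sequential form is provable exactly when, beyond Markov's principle, $P$ needs excluded middle only for statements without parameters.

The forward direction holds in greater generality.

**Theorem B.** *Let $\forall x\exists y\,\varphi$ be a $\Gamma_1$ sentence of $\mathsf H$.*

*(a) If $\mathsf I\vdash\neg\neg\forall x\exists y\,\varphi$, then $\mathsf S^\omega\vdash\exists F\forall x\,\varphi(x,Fx)$.*

*(b) If $\mathsf J\vdash\neg\neg\forall x\exists y\,\varphi$, then $\mathsf S^*\vdash\exists F\forall x\,\varphi(x,Fx)$.*

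*In either case, if the sentence is second-order and $x,y$ have type 1, then $\mathsf S$ proves $\exists\alpha\forall x\,(\alpha|x{\downarrow}\wedge\varphi(x,\alpha|x))$, and hence the sequential form.*

Hirst and Mummert pay three prices for Markov's principle: $\Gamma_2$ replaces $\Gamma_1$, extensionality is weakened, and $\mathsf{IP}^\omega_\forall$ replaces $\mathsf{IP}^\omega_{\rm ef}$. For second-order sentences, Theorem B removes the first two. The third is unavoidable. Indeed, $\mathsf{IP}^\omega_{\rm ef}+\mathsf{MP}$ proves $\forall x\exists n\,(\neg\forall k\,x(k)=0\to x(n)\ne0)$, whose sequential form implies arithmetical comprehension.

Let $\mathsf{AC}^{0,1}$ denote countable choice of functions. As in [D], let $\mathsf{WKL}$ be the problem "every infinite tree bounded by a given function has a path".

**Theorem C.** *(a) Let $P$ be a problem and $\mathcal Q$ any set of problems. If $\mathsf{EL}_0+\mathsf{MP}+\mathsf{AC}^{0,1}+\mathcal Q\vdash\neg\neg P$, then $\mathsf{RCA}_0+\{\mathrm{Seq}(Q):Q\in\mathcal Q\}\vdash\mathrm{Seq}(P)$.*

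*(b) Suppose that, over $\mathsf{RCA}_0$, the problem $P$ satisfies (T1) and $B$ is equivalent to a $\Pi^0_2$ formula. Then*
$$\mathsf{WKL}_0\vdash\mathrm{Seq}(P)\iff \mathsf{EL}_0+\mathsf{MP}+\mathsf{WKL}\vdash\neg\neg P .$$

**Theorem D (sharpness).** *There are problems $P_a,P_b,P_c$, each with sequential form provable in $\mathsf{RCA}_0$, that have the following properties.*

*(a) $P_a$ is total with a $\Pi^0_2$ matrix, but has no computable realizer. It is provable neither in the systems of [HM] nor in $\mathsf{EL}+\mathsf{MP}$.*

*(b) $P_b$ is total with a $\Sigma^0_2$ matrix, and (2)–(7) of Theorem A fail for it, even with full induction.*

*(c) $P_c$ has $A,B\in\Pi^0_1$, and (2)–(4) fail for it, even with full induction. Thus (T1) cannot be dropped.*

The main new step is (1)⇒(2) of Theorem A. We prove it by generically listing all the instances in a model. The forcing is a version of the Lévy collapse, and the preservation of induction follows the pattern of Cohen forcing over $\mathsf{RCA}_0$ [BS]. The other implications adapt standard proof interpretations.

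## 2. From sequential forms to continuous realizers

Let $P$ be tame, and suppose $\mathsf S\vdash\mathrm{Seq}(P)$. We show that $\mathsf S\vdash\mathrm{Cont}(P)$.

### 2.1 Removing the $\Pi^0_2$ conjunct

Write $D$ as $\forall m\exists k\,\theta(x,y,m,k)$, with $\theta$ quantifier-free. Let $P'$ have the same instances as $P$. Its solutions are the pairs $y\oplus w$ such that
$$\forall m\,C(x,\bar ym)\wedge\forall m\,\theta(x,y,m,w(m)).$$
By the normal form for $\Pi^0_1$ formulas, this condition has the form $\forall m\,C'(x,\overline{y\oplus w}\,m)$ with $C'$ arithmetical. If $C$ is absent, $C'$ can be taken quantifier-free.

In $\mathsf S$, we have $\mathrm{Seq}(P)\to\mathrm{Seq}(P')$ by $\mathsf{QF\text{-}AC}^{0,0}$, and $\mathrm{Cont}(P')\to\mathrm{Cont}(P)$ by projection. We may therefore assume
$$B(x,y)\leftrightarrow\forall m\,C(x,\bar ym).$$

### 2.2 The forcing

Let $M=(N,\mathcal S)$ be a countable model of $\mathsf S$. By the completeness theorem, it suffices to show that $M\models\mathrm{Cont}(P)$. This is trivial if $M$ has no instances. Otherwise fix $Z\in\mathcal S$ as in (T1). In this section, "finite" means finite in the sense of $M$.

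A *condition* is a finite sequence $p=(p_0,\dots,p_{|p|-1})$ of instances, coded in $\mathcal S$. Each entry is an entire function. Conditions are ordered by end extension.

For $l\le|p|$, let $p[l]$ be the finite matrix $(p_i(j))_{i,j<l}$, and put $[p]=p[|p|]$. For a finite sequence $s$ of numbers, let $p*s$ be $p$ followed by $Z_{s(0)},\dots,Z_{s(|s|-1)}$. The map $s\mapsto[p*s]$ is primitive recursive in $p$ and $Z$.

**Lemma 2.1.** *If $q$ extends $p$, then $[q]=[p*s]$ for some $s$.*

*Proof.* For each $i$ with $|p|\le i<|q|$, there is an $n$ such that $Z_n$ and $q_i$ agree below $|q|$. By $\Sigma^0_1$ induction, these numbers can be collected into a finite sequence $s$. ∎

Let $\mathcal G$ be a filter meeting every dense set of conditions that is definable in $M$ with parameters. Its conditions have unbounded length, so their union is a sequence $G=(G_n)_{n\in N}$ of instances from $\mathcal S$. We use the following consequence of genericity.

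> $(\dagger)$ If a definable set $E$ of conditions is disjoint from $\mathcal G$, then some $p\in\mathcal G$ has no extension in $E$.

This holds because the conditions that either belong to $E$ or have no extension in $E$ form a dense set.

Let $M[G]$ have first-order part $N$. Its functions are those that are $\Delta^0_1$-definable from $G$ and parameters in $M$.

**Lemma 2.2.** $M[G]\models\mathsf S$.

*Proof.* Regard $G$ as a set by taking its graph. The $\Delta^0_1$-definable sets over a structure satisfying the basic axioms and $\Sigma^0_1$ induction form a model of $\mathsf{RCA}_0$ [S, Lemma IX.1.8]. So we first prove $\Sigma^0_1$ induction relative to $G$.

Let $\varphi(n,G)$ be $\Sigma^0_1$, with parameters in $M$. A bounded formula consults the graph of $G$ only below a bound given by a term. Hence
$$\varphi(n,G)\iff\exists l\ \theta(n,G[l])$$
for a predicate $\theta$ whose characteristic function lies in $\mathcal S$. Fix $b\in N$, and put
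$$W(q)=\{n\le b:\exists l\le|q|\ \theta(n,q[l])\}.$$
This finite set is computed from $[q]$, and it can only grow when $q$ is extended.

Given a condition $p$, consider the formula $\exists s\ |W(p*s)|\ge r$. It is $\Sigma^0_1$ in $M$, true for $r=0$, and false for $r=b+2$. By $\Sigma^0_1$ induction there is a largest $r$ satisfying it. Choose $q=p*s$ attaining this maximum.

If $q'$ extends $q$, then Lemma 2.1 gives $[q']=[p*s']$ for some $s'$. By maximality, $W(q')=W(q)$. Thus the conditions beyond which $W$ is constant are dense, and $\mathcal G$ contains such a condition $q$. Then
$$\{n\le b:\varphi(n,G)\}=W(q).$$
This set is coded in $M$, so induction for $\varphi$ holds up to $b$. Therefore $M[G]\models\mathsf{RCA}_0$.

Now suppose that $M$ satisfies full induction. Each function of $M[G]$ is named by a machine index and a parameter in $\mathcal S$. Every formula about $M[G]$ therefore translates into a formula about $(N,\mathcal S,G)$. It suffices to prove the least number principle in the latter structure.

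Define forcing in the usual way, where $p$ forces $G_i(j)=v$ if $i<|p|$ and $p_i(j)=v$. For each formula $\varphi$, the relation $p\Vdash\varphi(n)$ is second-order definable in $M$. By the usual truth lemma, $\varphi(n)$ holds if and only if some condition in $\mathcal G$ forces it.

Suppose that some extension of $p$ forces $\varphi(n)$ for some $n$. Full induction in $M$ gives a least such $n$. Consequently the conditions $q$ of the following two kinds together form a dense set:

- no extension of $q$ forces $\varphi(n)$ for any $n$;
- for some $n$, the condition $q$ forces $\varphi(n)$, and no extension of $q$ forces $\varphi(m)$ with $m<n$.

If $\exists n\,\varphi(n)$ holds, then $\mathcal G$ contains no condition of the first kind. So it contains one of the second kind, and the corresponding $n$ is the least witness. ∎

### 2.3 Extracting a realizer

Arithmetical formulas are absolute between $M$ and $M[G]$. Hence $M[G]\models\forall n\,A(G_n)$. By Lemma 2.2 and the hypothesis, there is $Y$ in $M[G]$ such that
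$$M\models C(G_n,\overline{Y_n}m)\qquad\text{for all }n,m\in N. \tag{$*$}$$

Fix a machine, with index in $N$, that computes $Y$ from $G$ and a parameter $a\in\mathcal S$. For a condition $q$, let $Y_n^q$ be the longest string $\sigma$ of length at most $|q|$ with the following property. For each $j<|\sigma|$, the machine on input $(n,j)$ outputs $\sigma(j)$ within $|q|$ steps, and all its queries to $G$ are answered by the matrix $[q]$.

The string $Y^q_n$ is computed from $n$, $[q]$ and $a$, and it can only grow when $q$ is extended. Moreover $Y_n=\bigcup_{q\in\mathcal G}Y_n^q$, by $\Sigma^0_1$ bounding in $M[G]$.

Consider two definable sets of conditions:
$$\begin{aligned}
E_1&=\{q:\ \neg C(q_n,\sigma)\text{ for some }n<|q|\text{ and some initial segment }\sigma\text{ of }Y_n^q\},\\
E_2&=\{q:\ \text{for some }n,m,\text{ no extension }r\text{ of }q\text{ has }|Y_n^r|>m\}.
\end{aligned}$$
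The filter $\mathcal G$ avoids $E_1$ by $(*)$. It avoids $E_2$ because $Y$ is total. By $(\dagger)$, there is a condition $p$ with no extension in $E_1\cup E_2$. Put $k=|p|$.

From now on we work in $M$. Let $x$ be any instance, and let $p_x$ be $p$ followed by $x$. This is a condition whose $k$-th entry is $x$. No condition $p_x*s$ lies in $E_2$, so Lemma 2.1 gives
$$\forall s\,\forall m\,\exists s'\supseteq s\ \ \big|Y_k^{\,p_x*s'}\big|>m .$$
The inequality is decidable from $x,p,Z,a$. By minimization and primitive recursion, define $s_0=\langle\rangle$ and
$$s_{m+1}=\text{the least }s'\supseteq s_m\text{ with }\big|Y_k^{\,p_x*s'}\big|>m,\qquad y(m)=Y_k^{\,p_x*s_{m+1}}(m).$$

By monotonicity, $\bar ym$ is an initial segment of $Y_k^{\,p_x*s_m}$. Since $p_x*s_m\notin E_1$, we have $C(x,\bar ym)$ for every $m$. Thus $B(x,y)$ holds.

The construction of $y$ is a single Turing functional applied to $x$. Its parameters $p,Z,a$ belong to $\mathcal S$ and do not depend on $x$. It therefore has a code $\alpha\in\mathcal S$, and $M\models\mathrm{Cont}(P)$. This proves (1)⇒(2) of Theorem A. ∎

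## 3. Proof of Theorem B

### 3.1 Quantifier-free choice in the continuous functionals

We use the interpretation of finite types by the extensional continuous functionals $\mathsf{ECF}$; see [T, §2.6], [K2, Proposition 3.1] and [HM, Theorems 2.7 and 2.8]. It has the following properties.

- $\mathsf S$ proves the translation of every theorem of $\mathsf S^\omega$.
- Objects of types 0 and 1 are ordinary numbers and functions, and second-order formulas are equivalent to their translations.
- Higher-type objects are coded by functions that act continuously and extensionally on codes.

The fact that the continuous functionals satisfy $\mathsf{QF\text{-}AC}$ goes back to Kreisel [Kr]; see also [T, §2.6]. We give a proof, using Grilliot-style truncations, to show that restricted induction suffices.

**Lemma 3.1.** *$\mathsf S$ proves the $\mathsf{ECF}$ translation of every theorem of $\mathsf S^*$.*

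*Proof.* We must verify $\mathsf{QF\text{-}AC}^{\rho,\tau}$.

*Case $\tau=0$.* We may assume $\rho\neq0$. Write the matrix as $f(n)(x)=0$, where $f$ has type $0\to(\rho\to0)$. From codes of $f$ and $x$, compute $f(0)(x),f(1)(x),\dots$ until the value $0$ appears. The search terminates by the hypothesis and $\Sigma^0_1$ bounding. Its result is the least witness, which does not depend on the code of $x$. So this procedure codes a choice functional.

*General case.* For $\gamma$ of type 1, define terms $t^\tau_\gamma$ of type $\tau\to\tau$ as follows. Let $t^0_\gamma(a)$ be the least $i<a$ with $\gamma(i)\ne0$, or $a$ if there is no such $i$. Let
$$t_\gamma^{\sigma\to\tau}(F)=t^\tau_\gamma\circ F\circ t^\sigma_\gamma .$$
If $\gamma$ is identically zero, then $t^\tau_\gamma$ is the identity, by extensionality. Let $\gamma_n$ be the characteristic function of $\{n\}$. For $F$ of type $\tau\to0$ and $y$ of type $\tau$, the type 2 functional $\gamma\mapsto F(t^\tau_\gamma y)$ is continuous in $\mathsf{ECF}$. Hence
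$$F(t^\tau_{\gamma_n}y)=F(y)\quad\text{for all sufficiently large }n.$$

Next define terms $N_\tau$, $e_\tau$, $d_\tau$, each with a number parameter $n$. Here $e_\tau$ has type $\tau\to0$ and takes values below $N_\tau$, and $d_\tau$ has type $0\to\tau$. Put
$$N_0=n+1,\qquad e_0(a)=\min(a,n),\qquad d_0(k)=k,$$
$$N_{\sigma\to\tau}=N_\tau^{N_\sigma},\qquad e_{\sigma\to\tau}(F)=\sum_{i<N_\sigma}e_\tau(F(d_\sigma i))\,N_\tau^{\,i},$$
$$d_{\sigma\to\tau}(k)(x)=d_\tau\big(\lfloor k/N_\tau^{\,e_\sigma(x)}\rfloor\bmod N_\tau\big).$$
An external induction on types gives $d_\tau\circ e_\tau=t^\tau_{\gamma_n}$.

It follows that if $F(y)=0$ for some $y$, then $F(d_\tau k)=0$ for some $n$ and $k$. So an existential quantifier of type $\tau$ over a quantifier-free formula can be replaced by a number quantifier over $\langle n,k\rangle$. The first case now applies. ∎

By Lemma 3.1, the last assertion of Theorem B follows from (a) and (b). Indeed, an object of type $1\to1$ in $\mathsf{ECF}$ is given by a code $\alpha$ of a total continuous map.

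By $\mathsf{AC}$, the sentence $\forall x\exists y\,\varphi$ implies the $\Gamma_1$ sentence $\chi=\exists F\forall x\,\varphi(x,Fx)$. It remains to pass from a proof of $\neg\neg\chi$ in $\mathsf I$ or $\mathsf J$ to a proof of $\chi$ in $\mathsf S^\omega$ or $\mathsf S^*$, respectively.

### 3.2 Part (a)

We use two facts about modified realizability [HM, §3]. Every theorem of $\mathsf H+\mathsf{AC}+\mathsf{IP}^\omega_{\rm ef}$ is realized by terms, provably in $\mathsf H$. Also, $\mathsf H\vdash(u\ \mathsf{mr}\ \chi)\to\chi$ for $\chi\in\Gamma_1$.

Each instance of $\Sigma\text{-}\mathsf{DNS}$ follows from the universal closure of a formula
$$\forall x\,\neg\forall n\,\neg\theta(x,n)\to\neg\forall F\,\neg\forall x\,\theta(x,Fx)$$
with $\theta$ atomic. This is an $\exists$-free theorem of $\mathsf S^\omega$. So if $\mathsf I\vdash\neg\neg\chi$, there is an $\exists$-free theorem $\nu$ of $\mathsf S^\omega$ such that
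$$\mathsf H+\mathsf{AC}+\mathsf{IP}^\omega_{\rm ef}\vdash\nu\to\neg\neg\chi.$$
Modified realizability gives $\mathsf H\vdash\nu\to\neg\forall u\,\neg(u\ \mathsf{mr}\ \chi)$. Thus $\mathsf S^\omega$ proves $\exists u\,(u\ \mathsf{mr}\ \chi)$, and hence $\chi$. ∎

### 3.3 Part (b)

Write $\eta^D=\exists u\forall v\,\eta_D$ for the Dialectica interpretation of $\eta$. Gödel's soundness theorem says that if $\mathsf{WH}+\mathsf{AC}+\mathsf{IP}^\omega_\forall+\mathsf M^\omega\vdash\eta$, then $\mathsf{WH}\vdash\eta^D$ [K1, Theorem 8.6 and §8.3]. By logic alone, $(\eta\to\zeta)^D$ and $\eta^D$ imply $\zeta^D$.

The first two parts of the next lemma are essentially due to Kreisel [Kr].

**Lemma 3.2.** *$\mathsf S^*$ proves:*

*(i) $(\forall\vec z\,\neg\eta)^D\leftrightarrow\forall\vec z\,\neg(\eta^D)$, for every formula $\eta$ and every possibly empty tuple $\vec z$;*

*(ii) $\psi^D\leftrightarrow\psi$, for $\exists$-free $\psi$;*

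*(iii) $\eta^D\to\eta$, for $\eta\in\Gamma_1$.*

*Proof.* (i) The left side is $\exists V\forall\vec z,u\,\neg\eta_D(u,V\vec zu)$. The right side is classically equivalent to $\forall\vec z,u\,\exists v\,\neg\eta_D(u,v)$. Apply $\mathsf{QF\text{-}AC}$, with the usual coding of tuples.

(ii) In $\mathsf{WH}$, every $\exists$-free formula is equivalent to its double negation. In $\psi$, replace each implication $\eta\to\zeta$ by $\neg(\eta\wedge\neg\zeta)$, and each $\forall z\,\eta$ by $\forall z\,\neg\neg\eta$. The result $\psi'$ is equivalent to $\psi$ in $\mathsf{WH}$. It is built from atomic formulas by conjunction and the operations in (i). Induction on $\psi'$ gives $(\psi')^D\leftrightarrow\psi'$, and soundness gives $\psi^D\leftrightarrow(\psi')^D$.

(iii) Use induction on $\eta$. The cases of atomic formulas and of $\wedge,\vee,\forall,\exists$ are immediate from the definition. Suppose $\eta$ is $\exists\vec z\,\psi\to\zeta$, and assume $\eta^D$ and $\exists\vec z\,\psi$. By (ii) we have $(\exists\vec z\,\psi)^D$. This gives $\zeta^D$, and then $\zeta$ by the induction hypothesis. ∎

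Suppose $\mathsf J\vdash\neg\neg\chi$. Let $\varepsilon$ be the conjunction of the universal closures of the extensionality axioms used in the proof. By the deduction theorem and soundness,
$$\mathsf{WH}\vdash(\varepsilon\to\neg\neg\chi)^D.$$
The sentence $\varepsilon$ is an $\exists$-free theorem of $\mathsf S^*$, so $\mathsf S^*\vdash\varepsilon^D$ by (ii). Hence $\mathsf S^*\vdash(\neg\neg\chi)^D$. Two applications of (i) give $\chi^D$, and (iii) gives $\chi$. ∎

Howard showed that extensionality has no Dialectica realizers among the terms of Gödel's $T$ [T, Appendix]. This causes no difficulty here, since we need only the existence of realizers in $\mathsf S^*$.

## 4. Completion of the proof of Theorem A

We have proved (1)⇒(2), and (2)⇒(1) was noted in §1.1. The remaining implications do not use tameness.

Write $\mathrm{Cont}(P)$ as $\exists\alpha\,\psi(\alpha)$, where
$$\psi(\alpha):\quad\forall x\,\big(A(x)\to\alpha|x{\downarrow}\wedge\forall y\,(y=\alpha|x\to B(x,y))\big).$$
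The only existential quantifiers in $\psi$ are number quantifiers directly in front of quantifier-free formulas. In particular, $\psi$ is almost negative.

**(2)⇒(3).** The Gödel–Gentzen translation maps $\mathsf S$ into $\mathsf E+\mathsf{MP}$, since $\mathsf{MP}$ and $\mathsf{QF\text{-}AC}^{0,0}$ imply the translation of $\mathsf{QF\text{-}AC}^{0,0}$. Under $\mathsf{MP}$, the formula $\psi$ is equivalent to its translation. Hence $\mathsf E+\mathsf{MP}\vdash\neg\neg\exists\alpha\,\psi(\alpha)$. Finally, $\mathsf E\vdash\psi(\alpha)\to P$.

**(3)⇒(4).** The set $\mathsf{CN}$ contains $\mathsf{MP}$.

**(4)⇒(2).** The implication $P\to\mathrm{Cont}(P)$ is an instance of $\mathsf{GC}$. So $\mathsf E+\mathsf{GC}+\mathsf{CN}$ proves the almost negative sentence $\neg\forall\alpha\,\neg\psi(\alpha)$. By function realizability, $\mathsf{GC}$ is conservative over $\mathsf E+\mathsf{CN}$ for almost negative sentences ([T, §3.3]; see [D] for both levels of induction). Thus $\mathsf S$ proves this sentence, and hence $\mathrm{Cont}(P)$.

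Now let $P$ be total.

**(2)⇒(5).** By $\mathsf{QF\text{-}AC}^{1,0}$, a code of a total continuous map defines a functional of type $1\to1$.

**(5)⇒(6) and (5)⇒(7).** Both $\mathsf I$ and $\mathsf J$ contain $\mathsf H+\mathsf{AC}+\Sigma\text{-}\mathsf{DNS}$. This theory proves the negative translation of $\mathsf{QF\text{-}AC}^{1,0}$, because
$$\forall x\neg\neg\exists n\,\theta\ \to\ \neg\neg\forall x\exists n\,\theta\ \to\ \neg\neg\exists F\forall x\,\theta(x,Fx).$$
It therefore proves the negative translation of every theorem of $\mathsf S^\omega$. Since $B$ is $\exists$-free, it proves $\neg\neg\mathrm{Uni}(P)$, and hence $\neg\neg P$.

**(6)⇒(2) and (7)⇒(2).** These follow from Theorem B. ∎

## 5. Proof of Theorem C

### 5.1 Part (a)

We formalize in $\mathsf{RCA}_0$ a Kripke–Joyal semantics modelled on Mulry's recursive topos [Mu].

A *stage* is a set $U\subseteq\mathbb N$. An *assignment* $\vec X$ gives each free variable a sequence of values of the appropriate sort. We write $\vec X_n$ for the $n$-th values. For a function $f$ mapping a stage $V$ into $U$, put $(\vec X\circ f)_n=\vec X_{f(n)}$.

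Define $U\Vdash\varphi[\vec X]$ as follows.

- For atomic $\varphi$, including $\bot$, it means that $\varphi(\vec X_n)$ holds for all $n\in U$.
- $U$ forces $\varphi\wedge\eta$ if it forces both conjuncts.
- $U$ forces $\varphi\vee\eta$ if it is the disjoint union of a stage forcing $\varphi$ and a stage forcing $\eta$.
- $U\Vdash(\varphi\to\eta)[\vec X]$ if, for all $f\colon V\to U$, $V\Vdash\varphi[\vec X\circ f]$ implies $V\Vdash\eta[\vec X\circ f]$.
- $U\Vdash(\forall z\,\varphi)[\vec X]$ if $V\Vdash\varphi[\vec X\circ f,Y]$ for all $f\colon V\to U$ and all sequences $Y$.
- $U\Vdash(\exists z\,\varphi)[\vec X]$ if $U\Vdash\varphi[\vec X,Y]$ for some sequence $Y$.

By external induction on $\varphi$, the system $\mathsf{RCA}_0$ proves the following facts.

**(F1)** Forcing at $U$ depends only on the values $\vec X_n$ with $n\in U$. It is preserved under reindexing along any $f\colon V\to U$.

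**(F2)** The empty stage forces every formula. If two disjoint stages force $\varphi$, so does their union.

**(F3)** Suppose $\varphi$ is built from quantifier-free formulas by $\wedge,\to,\forall$. Then $U\Vdash\varphi[\vec X]$ if and only if $\forall n\in U\ \varphi(\vec X_n)$.

For (F2), paste the two witnesses in the case of $\exists$, and split $V$ into the two preimages in the cases of $\to$ and $\forall$. For (F3), quantifier-free disjunctions are handled by partitioning $U$. The forward implications for $\to$ and $\forall$ use singleton stages and constant sequences.

By induction on natural deduction proofs, a stage that forces the hypotheses of an intuitionistic derivation also forces its conclusion. The introduction rules for $\to$ and $\forall$ use (F1). The elimination rules for $\vee$ and $\bot$ use (F1) and (F2). The other rules are immediate, with terms evaluated coordinatewise.

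We now check the nonlogical axioms.

*Basic axioms.* By (F3), all axioms of $\mathsf{EL}_0$ other than $\mathsf{QF\text{-}AC}^{0,0}$ are forced. That scheme follows from $\mathsf{AC}^{0,1}$.

*Markov's principle.* Suppose $U\Vdash\neg\forall k\,\neg\theta$. By (F3), $\forall n\in U\,\exists k\,\theta(\vec X_n,k)$. Searching gives a sequence of witnesses, so $U\Vdash\exists k\,\theta$.

*Countable choice.* Suppose $U\Vdash(\forall k\exists y\,\varphi)[\vec X]$. Let $\pi$ and $K$ be the two projections of the stage $U\times\mathbb N$. There is a sequence $Y$ with
$$U\times\mathbb N\Vdash\varphi[\vec X\circ\pi,K,Y].$$
Let $W_n$ code $(Y_{\langle n,k\rangle})_k$. Given $f\colon V\to U$ and a number sequence $K'$, reindex along $i\mapsto\langle f(i),K'(i)\rangle$. This shows that $W$ witnesses $U\Vdash\exists w\forall k\,\varphi(k,w_k)$.

*Problems.* Let $Q$ be a problem, with premise $A$ and matrix $B$. By (F3), $\mathbb N\Vdash Q$ says that for all $V$ and $X$,
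$$\forall n\in V\,A(X_n)\ \to\ \exists Y\,\forall n\in V\,B(X_n,Y_n).$$
This is equivalent to $\mathrm{Seq}(Q)$. In one direction, take $V=\mathbb N$. In the other, for nonempty $V$, fill the positions outside $V$ with one fixed instance.

Thus $\mathsf{RCA}_0+\{\mathrm{Seq}(Q):Q\in\mathcal Q\}$ proves $\mathbb N\Vdash\neg\neg P$. There are maps between any two nonempty stages, so by (F1) all nonempty stages force the same sentences. For a sentence $\varphi$, it follows that $\mathbb N\Vdash\neg\varphi$ if and only if $\mathbb N\nVdash\varphi$. Therefore $\mathbb N\Vdash P$, which is $\mathrm{Seq}(P)$. ∎

### 5.2 Part (b)

The implication from right to left follows from (a), because $\mathsf{WKL}_0\vdash\mathrm{Seq}(\mathsf{WKL})$ by interleaving the trees.

Conversely, suppose $\mathsf{WKL}_0\vdash\mathrm{Seq}(P)$. Form $P'$ as in §2.1, with matrix $\forall m\,\theta(x,\bar zm)$ and $\theta$ quantifier-free. Then $\mathsf{WKL}_0\vdash\mathrm{Seq}(P')$. The assertion that the first component of a $P'$-solution is a $P$-solution is an $\exists$-free theorem of $\mathsf{RCA}_0$. By negative translation, $\mathsf{EL}_0+\mathsf{MP}\vdash P'\to P$.

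Let $T_{x,h}$ be the tree of strings that are pointwise bounded by $h$ and all of whose initial segments $\sigma$ satisfy $\theta(x,\sigma)$. Consider the problem
$$P'':\quad\forall x\,\big(A(x)\to\exists h\ (T_{x,h}\text{ has a node of every length})\big).$$
Its matrix is $\Pi^0_1$, so it is tame. Also $\mathsf{EL}_0+\mathsf{WKL}\vdash P''\to P'$. By Theorem A, it suffices to prove $\mathsf{RCA}_0\vdash\mathrm{Seq}(P'')$.

Let $M$ be a countable model of $\mathsf{RCA}_0$. Harrington's construction [S, §IX.2] extends $M$ to a model $M'$ of $\mathsf{WKL}_0$ with the same first-order part. The model $M'$ is the union of an $\omega$-chain of models of $\mathsf{RCA}_0$. Each is obtained from its predecessor by adjoining a generic for the forcing with infinite binary trees.

Every function in $M'$ is pointwise bounded by a function in $M$. This is the Jockusch–Soare hyperimmune-free argument, and it suffices to check one step of the chain. Let $T$ be a condition and $\Phi$ a Turing functional with ground-model parameters. For each $n$, consider the subtree
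$$\{\sigma\in T:\Phi^\sigma(n)\text{ does not halt within }|\sigma|\text{ steps}\}.$$
If one of these subtrees is infinite, it is a condition forcing $\Phi$ to be partial. Otherwise, for each $n$, search for a level of $T$ on which all these computations halt, and take the largest output. This gives a ground-model bound. Genericity yields the claim.

Now let $X\in M$ be a sequence of instances. In $M'$ it has a sequence $Y$ of $P'$-solutions. Choose $H\in M$ bounding $Y$ pointwise. Then each tree $T_{X_n,H_n}$ has nodes of every length. This statement is arithmetical, so it holds in $M$. Hence $M\models\mathrm{Seq}(P'')$. ∎

## 6. Proof of Theorem D

All matrices below are understood in their $\exists$-free forms. We write $\varphi_e$ for the $e$-th partial computable function and $\Phi_e$ for the $e$-th Turing functional. The $\omega$-model $\mathrm{REC}$ of computable functions satisfies $\mathsf{RCA}$.

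### (a) The double negation is necessary

Let $R(z)$ be the $\Pi^0_1$ formula $\forall e\,\neg(\varphi_e(e){\downarrow}=z(e))$. It has solutions, but no computable ones. Let $P_a$ be the total problem with the $\Pi^0_2$ matrix
$$\forall j\,\big(R(\lambda i.\,x(i+j))\to R(y)\big).$$

Reason in $\mathsf{RCA}_0$. If some $z$ satisfies $R$, then $z$ solves every instance. Otherwise every function solves every instance. In both cases $\mathrm{Seq}(P_a)$ holds.

In Baire space, the functions with a tail satisfying $R$ are dense. A continuous realizer maps this dense set into the closed set defined by $R$. It therefore maps every function into that set. Its value at the zero function is noncomputable, so the realizer is not computable.

A proof of $P_a$ in either system of [HM] would yield a closed term of Gödel's $T$ that realizes $P_a$ in the full type structure. For the first system this follows by modified realizability. For the second it follows by Dialectica soundness and Lemma 3.2(iii). Such a term is computable, so there is no such proof. Finally, $\mathsf{EL}+\mathsf{MP}$ is contained in the second system. ∎

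### (b) Failure for $\Sigma^0_2$ matrices

Let $P_b$ be the total problem with matrix $B_1\vee B_2$, defined as follows.

- $B_1(x,y)$ says that either $x$ is identically zero, or its first nonzero value is $d+1$ and $\exists j\,\neg(\varphi_d(j){\downarrow}=y(j))$.
- $B_2(x,y)$ says two things. First, for every $j$, the number $y(j+1)$ codes a halting computation of $\varphi_{y(0)}(j)$. Second, there is an $n$ such that, for every $j$, the computation $y(\langle n,j\rangle+1)$ has output $x(j)$.

Both formulas are $\Sigma^0_2$.

Reason in $\mathsf{RCA}_0$, and let $X$ be given. If $X\ne\varphi_d$ for every $d$, then $B_1(X_n,X)$ holds for every $n$. If $X=\varphi_i$, let $y(0)=i$ and let $y(j+1)$ code the computation of $\varphi_i(j)$. Then $B_2(X_n,y)$ holds for every $n$. This proves $\mathrm{Seq}(P_b)$.

Suppose that $\alpha$ witnesses $\mathrm{Cont}(P_b)$ in $\mathrm{REC}$. By continuity at the zero function, there are $i$ and $u$ such that $(\alpha|x)(0)=i$ whenever $x$ begins with $u$ zeros. If $\varphi_i$ is total, put
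$$z(n)=\varphi_i(\langle n,u+1+n\rangle)+1.$$
Otherwise let $z$ be identically zero. In either case $z$ is computable.

Let $x_d$ consist of $u$ zeros, then $d+1$, then $z$. If $\varphi_i$ is total, $x_d$ differs from its $n$-th row at position $u+1+n$. So $B_2(x_d,\alpha|x_d)$ fails for every $d$, whether or not $\varphi_i$ is total. By the recursion theorem, there is a $d$ with $\varphi_d=\alpha|x_d$. For this $d$, the formula $B_1(x_d,\alpha|x_d)$ also fails, a contradiction.

Hence $\mathsf{RCA}\nvdash\mathrm{Cont}(P_b)$. By §4, statements (3)–(7) fail as well. ∎

### (c) The density condition is necessary

Write $\hat c$ for the constant function with value $c$. Let
$$K=\{c=\langle e,s\rangle:\Phi_e^{\hat c}(0){\downarrow}=0\},$$
and let $K_t$ be its enumeration up to stage $t$.

Let $A(x)$ say that $x=\hat c$ for some $c=\langle e,s\rangle$, where $s$ is the least stage after which $K_t\cap[0,e]$ never changes. This is $\Pi^0_1$: the number $c$ is $x(0)$, and leastness says that $s=0$ or a change occurs at stage $s$. Let $B(x,y)$ be $\neg(\Phi^x_e(0){\downarrow}=y(0))$, where $e$ is the first component of $x(0)$. This defines $P_c$. The instance $\hat c$ is solved by taking $y(0)=1$ if $c\in K$, and $y(0)=0$ otherwise.

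Reason in $\mathsf{RCA}_0$, and consider a sequence of instances with values $c_n=\langle e_n,s_n\rangle$.

If the $e_n$ are unbounded, then $K$ is $\Delta^0_1$ in the sequence, so a sequence of solutions exists.

Suppose instead that all $e_n\le b$. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, $K\cap[0,b]$ is completely enumerated by some stage. That stage bounds all the $s_n$, so the $c_n$ are bounded. Bounded $\Sigma^0_1$ comprehension now supplies the part of $K$ needed for the solutions. This proves $\mathrm{Seq}(P_c)$.

In $\mathrm{REC}$, a realizer would be given by some $\Phi_e$. It would fail on the instance whose first component is $e$. Thus (2) fails, and so do (3) and (4), by §4. ∎

**Remark.** The passage to a second model in §2 cannot be replaced by a proof of $\mathrm{Seq}(P)\to\mathrm{Cont}(P)$ inside $\mathsf S$. Consider the tame total problem with matrix "$\varphi_{y(0)}$ is total and $x$ is one of its rows". Its sequential form holds in $\mathrm{REC}$. By the diagonalization in (b), it has no continuous realizer there. This is akin to Friedberg's separation of Banach–Mazur computability from uniform computability [Fr]. Theorem A shows that, for tame problems, this gap disappears when the sequential form is provable.

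## References

[BS] D. K. Brown and S. G. Simpson, The Baire category theorem in weak subsystems of second-order arithmetic, *J. Symbolic Logic* 58 (1993).

[D] F. G. Dorais, Classical consequences of continuous choice principles from intuitionistic analysis, *Notre Dame J. Formal Logic* 55 (2014), 25–39; arXiv:1207.6434.

[F] M. Fujiwara, Intuitionistic provability versus uniform provability in RCA, in *Evolving Computability* (CiE 2015), Springer, 2015.

[FK] M. Fujiwara and U. Kohlenbach, Classical provability of uniform versions and intuitionistic provability, *Math. Logic Quarterly* 61 (2015), 132–150.

[Fr] R. M. Friedberg, 4-quantifier completeness: a Banach–Mazur functional not uniformly partial recursive, *Bull. Acad. Polon. Sci.* 6 (1958).

[HM] J. L. Hirst and C. Mummert, Reverse mathematics and uniformity in proofs without excluded middle, *Notre Dame J. Formal Logic* 52 (2011); arXiv:1010.5165.

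[HM2] J. L. Hirst and C. Mummert, Using Ramsey's theorem once, *Arch. Math. Logic* 58 (2019); arXiv:1611.03134.

[K1] U. Kohlenbach, *Applied Proof Theory: Proof Interpretations and their Use in Mathematics*, Springer, 2008.

[K2] U. Kohlenbach, Higher order reverse mathematics, in *Reverse Mathematics 2001*, Lecture Notes in Logic 21, 2005.

[Kr] G. Kreisel, Interpretation of analysis by means of constructive functionals of finite types, in *Constructivity in Mathematics*, North-Holland, 1959.

[Ku] R. Kuyper, On Weihrauch reducibility and intuitionistic reverse mathematics, *J. Symbolic Logic* 82 (2017); arXiv:1511.05189.

[Mu] P. S. Mulry, Generalized Banach–Mazur functionals in the topos of recursive sets, *J. Pure Appl. Algebra* 26 (1982).

[S] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.

[T] A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Mathematics 344, Springer, 1973.

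[U] P. Uftring, The characterization of Weihrauch reducibility in systems containing E-PA$^\omega$ + QF-AC$^{0,0}$, *J. Symbolic Logic* 86 (2021), 224–261.
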